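\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\map}{\rightarrow}
\newcommand{\dfn}{\textbf}
\newcommand{\mdfn}[1]{\dfn{\mathversion{bold}#1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Chromatic completion of spectra of finite type}
\author{Claude}
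\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer Ravenel's question on harmonic localization and chromatic
completion for spectra of finite type. Such a spectrum is harmonic if and
only if it is recovered from its chromatic tower after countably many
iterations. No countable ordinal bounds the number of iterations, even for
connective spectra with finite homotopy groups. We also show that being
harmonic is not a Borel condition on Postnikov sections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

Chromatic homotopy theory studies a $p$-local spectrum $X$ by means of the
tower
\[
\cdots \map L_2 X \map L_1 X \map L_0 X.
\]
The homotopy limit of this tower is the chromatic completion of $X$, and $X$
is chromatically complete if it agrees with its completion. The chromatic
convergence theorem of Hopkins and Ravenel says that finite spectra are
chromatically complete \cite[Thm.~7.5.7]{R3}.

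There is an evident necessary condition for completeness. The spectrum $X$
must be harmonic, which means that it is local with respect to the wedge of
all the Morava $K$-theories $K(n)$ with $0 \leq n < \infty$. This condition
holds in many cases of interest, including all suspension spectra \cite{HR}.
Ravenel asked whether chromatic completion is the same as harmonic
localization \cite{R1}; see also the introduction to \cite{Ba}. If it were,
then every harmonic spectrum would be complete.

The closest earlier work is due to Barthel \cite{Ba}. He proved that a
connective spectrum is chromatically complete if its $BP$-homology has finite
projective dimension. He also showed that the two functors do not agree on
all spectra. However, his counterexample is assembled from spectra that are
not bounded below. To our knowledge, Ravenel's question has remained open for
connective spectra and for spectra of finite type, which are the spectra that
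most computations are about.

This paper answers the question for these spectra and measures the
discrepancy. The answer is no. There is a connective harmonic spectrum with
finite homotopy groups whose bottom homotopy class vanishes in the chromatic
completion (see Theorem \ref{thm:long}). Moreover, the finite projective
dimension in Barthel's theorem cannot be replaced by any rate of growth that
tends to infinity (see Proposition \ref{prop:optimal}).

One might hope to repair the situation by completing more than once. If the
completion misses part of $X$, then we can complete the part that was missed,
and so on. This gives a transfinite tower of approximations $T_\alpha X$, in
which $T_1 X$ is the chromatic completion. The construction is modelled on
the long homology localization tower of Dror and Dwyer \cite{DD}.

We have two results about this tower, and together they determine its length.
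First, a spectrum $X$ of finite type is harmonic if and only if
$X \map T_\alpha X$ is an equivalence for some countable ordinal $\alpha$
(see Theorem \ref{thm:converge}). Second, for every countable $\alpha$ there
is a connective harmonic spectrum with finite homotopy groups whose bottom
class still vanishes in $T_\alpha X$ (see Theorem \ref{thm:long}). So for
harmonic spectra of finite type, the least upper bound for the number of
steps is exactly $\omega_1$. The second result does not depend on our
particular way of iterating (see Remark \ref{rem:other}).

The examples come from a construction that turns a simplicial complex $\K$ on
the positive integers into a connective spectrum $X_\K$. This spectrum is
harmonic if and only if $\K$ has no infinite simplex (see Theorem
\ref{thm:simplex}). It follows that no countable combination of conditions on
Postnikov sections can characterize the harmonic spectra of finite type (see
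Theorem \ref{thm:Borel}).

We do not determine the length of the tower for arbitrary spectra, and we do
not decide whether the sphere is the limit of its telescopic tower. We show
only that the sphere is recovered from that tower after $\omega$ iterations.

\subsection{Organization}

Section \ref{sctn:example} contains the simplest example, a wedge of finite
spectra that is not chromatically complete. It shows the mechanism behind all
the later examples.

In Section \ref{sctn:prelim}, we state the standard theorems that we use, and
we construct highly connected finite spectra that look like the Moore
spectrum up to a given height.

Section \ref{sctn:tower} introduces the long tower. To keep track of it, we
sort harmonic spectra by the number of steps needed to build them from
$E(n)$-local spectra, and we study the maps that are invisible after a given
number of steps. The convergence theorem is proved in Section
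\ref{sctn:converge}.

The spectra $X_\K$ are defined in Section \ref{sctn:complex}. We use them in
Section \ref{sctn:long} to produce long towers and in Section
\ref{sctn:Borel} to show that being harmonic is not a Borel condition.
Section \ref{sctn:telescopic} records what the same arguments say about the
telescopic tower.

Throughout, $p$ is a fixed prime and all spectra are $p$-local. A spectrum
has \dfn{finite type} if each of its homotopy groups is a finitely generated
$\Z_{(p)}$-module. It is \mdfn{$c$-connected} if its homotopy groups vanish
in degrees at most $c$. We write $S$ for the sphere spectrum and $M$ for the
mod $p$ Moore spectrum, with cells in dimensions $0$ and $1$. Fibers and
cofibers are always homotopy fibers and homotopy cofibers.

\section{Is a wedge of finite spectra chromatically complete?}
\label{sctn:example}

A finite spectrum can be very highly connected and still have the same
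$E(n)$-localization as the Moore spectrum. More precisely, choose integers
$0 \leq c_1 < c_2 < \cdots$. In Lemma \ref{lem:model}, we will construct for
each $m \geq 1$ a finite $c_m$-connected spectrum $W_m$ and a map
$W_m \map M$ that becomes an equivalence after applying $L_m$. Let
\[
W = \bigvee_{m \geq 1} W_m.
\]

The spectrum $W$ is connective. Each $W_m$ is rationally trivial, so the
homotopy groups of $W$ are finite. Because the connectivities increase, $W$
is also the product of the spectra $W_m$. Therefore $W$ is harmonic.

We claim that $W$ is not chromatically complete. Let $e_m$ be the element of
$\pi_0 L_m W_m$ that maps to the bottom class of $\pi_0 L_m M$. The image of
$e_m$ in $\pi_0 L_1 W_m$ is non-zero, because the bottom class of $M$ is
detected by $K(1)$.

For any spectrum $Y$, the groups $\lim_n \pi_0 L_n Y$ and
$\lim^1_n \pi_0 L_n Y$ are the kernel and cokernel of the map
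\[
\partial: \prod_{n \geq 1} \pi_0 L_n Y \map \prod_{n \geq 1} \pi_0 L_n Y,
\qquad (a_n) \mapsto (a_n - \overline{a}_{n+1}),
\]
where the bar denotes the structure map of the tower. Take $Y = W$, and
suppose that $(e_n) = \partial (a_n)$. Let $a_n^m$ be the component of $a_n$
in $\pi_0 L_n W_m$. For fixed $m$, the sequence $\partial(a^m_n)$ has $e_m$
in position $m$ and zero elsewhere.

This equation has an obvious solution, in which the $n$th term is the image
of $e_m$ for $n \leq m$ and is zero for $n > m$. The solution is unique,
since chromatic convergence makes $\lim_n \pi_0 L_n W_m$ a quotient of
$\pi_0 W_m = 0$. Thus $a_1^m$ is the image of $e_m$, and it is non-zero for
every $m$. This is impossible because $L_1$ preserves wedges, so that
$\pi_0 L_1 W$ is the direct sum of the groups $\pi_0 L_1 W_m$.

We conclude that $\lim^1_n \pi_0 L_n W$ is non-zero. By the Milnor exact
sequence, $\holim_n L_n W$ has non-zero homotopy in degree $-1$, while $W$
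does not.

The same example shows that the hypothesis of Barthel's convergence theorem
cannot be weakened to a growth condition.

\begin{proposition}
\label{prop:optimal}
Let $h$ be a function from the non-negative integers to the positive integers
that tends to infinity. There is a connective harmonic spectrum $W$ of finite
type that is not chromatically complete and has the following property. For
every $k \geq 0$, the $k$th Postnikov section of $W$ is that of a finite
spectrum whose $BP$-homology has projective dimension at most $h(k)$.
\end{proposition}

\begin{proof}
Choose the integers $c_m$ so that $h(k) \geq m$ whenever $k \geq c_m$. By
Lemma \ref{lem:model}, we can arrange that $BP_* W_m$ has projective
dimension at most $m$. The $k$th Postnikov section of $W$ agrees with that of
the finite wedge of those $W_m$ for which $c_m < k$, and each of these has
$m \leq h(k)$.
\end{proof}

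\section{Preliminaries on Chromatic Localization}
\label{sctn:prelim}

\subsection{Local spectra}
\label{subsctn:local}

Let $L_n$ be localization with respect to $K(0) \vee \cdots \vee K(n)$, where
$K(0)$ is rational homology. The spectra in its image are the
\mdfn{$E(n)$-local} spectra. We write \mdfn{$C_n X$} for the fiber of
$X \map L_n X$.

\begin{definition}
\label{defn:harmonic}
A spectrum $A$ is \dfn{dissonant} if $K(n)_* A = 0$ for all
$0 \leq n < \infty$. A spectrum $X$ is \dfn{harmonic} if $[A,X] = 0$ for
every dissonant $A$.
\end{definition}

Every $E(n)$-local spectrum is harmonic. Harmonic spectra are closed under
homotopy limits, retracts, and cofibers. In particular, they are closed under
smashing with a finite spectrum.

We need three deep theorems.

\begin{enumerate}[(1)]
\item
The functor $L_n$ preserves homotopy colimits \cite[Thm.~7.5.6]{R3}.
\item
If $F$ is finite, then $F \map \holim_n L_n F$ is an equivalence
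\cite[Thm.~7.5.7]{R3}. In particular, $F$ is harmonic.
\item
Let $i \geq 1$, and let $F$ be a finite spectrum such that $K(j)_* F = 0$ for
$j < i$. There is a map $v: \Sigma^d F \map F$ with $d > 0$ such that
$K(i)_* v$ is an isomorphism and $K(j)_* v$ is nilpotent for $j \neq i$
\cite[Thm.~9]{HS}.
\end{enumerate}

\subsection{Highly connected models for the Moore spectrum}
\label{subsctn:model}

The following lemma repackages the usual construction of generalized Moore
spectra.

\begin{lemma}
\label{lem:model}
Let $n \geq 1$ and $c \geq 0$. There is a finite $c$-connected spectrum $W$
and a map $w: W \map M$ that is a $K(j)_*$-isomorphism for all $j \leq n$.
We may also arrange that $BP_* W$ has projective dimension at most $n$.
\end{lemma}

\begin{proof}
Let $F_1 = M$. Suppose that $F_i$ is a connective finite spectrum such that
$K(j)_* F_i$ vanishes exactly when $j < i$. Choose $v: \Sigma^d F_i \map F_i$
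as in (3) above. Replacing $v$ by an iterate, we may assume that $d > c$. Let
$F_{i+1}$ be the cofiber of $v$. It is connective and finite, and
$K(j)_* F_{i+1}$ vanishes exactly when $j < i+1$.

Let $W$ be the fiber of the composition $M = F_1 \map F_{n+1}$. The fiber of
each map $F_i \map F_{i+1}$ is $c$-connected, so $W$ is $c$-connected. The
map $W \map M$ is a $K(j)_*$-isomorphism for $j \leq n$ because its cofiber
is $F_{n+1}$.

For the last claim, suppose that $BP_* F_i = BP_*/J_i$, where $J_i$ is
generated by $p$ and positive powers of $v_1, \ldots, v_{i-1}$. The map $v$
induces multiplication by a primitive element $a$. The primitives of
$BP_*/(p, v_1, \ldots, v_{i-1})$ form the ring $\F_p[v_i]$
\cite[Thm.~4.3.2]{R2}. Thus $a$ is the sum of $\lambda v_i^m$ and a nilpotent
element, for some $\lambda$ in $\F_p$. If $\lambda$ were zero, then the
telescope of $v$ would be $BP$-acyclic and hence $K(i)$-acyclic, which is
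false. So $a^{p^k} = \lambda v_i^{mp^k}$ is a non-zero-divisor for large $k$.
If we use the $p^k$th iterate of $v$, then $BP_* F_{i+1}$ again has the
required form.

With these choices, $BP_* W$ is the kernel of the surjection
$BP_*/p \map BP_*/J_{n+1}$. The source has projective dimension $1$, and the
target has projective dimension $n+1$.
\end{proof}

\section{The Long Chromatic Tower}
\label{sctn:tower}

\subsection{Construction}
\label{subsctn:construction}

The functor $DX = \holim_n C_n X$ is the part of $X$ that chromatic
completion misses. It comes with a natural map $DX \map X$, so we can iterate
it.

\begin{definition}
\label{defn:tower}
Define a tower of spectra \mdfn{$D_\alpha X$}, indexed by the ordinals, as
follows. Set $D_0 X = X$ and $D_{\alpha+1} X = D(D_\alpha X)$. If $\lambda$
is a limit ordinal, set $D_\lambda X = \holim_{\alpha < \lambda} D_\alpha X$.
Let \mdfn{$T_\alpha X$} be the cofiber of $D_\alpha X \map X$. The spectra
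$T_\alpha X$ form the \dfn{long chromatic tower} of $X$.
\end{definition}

Thus $T_0 X$ is trivial, and $T_1 X = \holim_n L_n X$ is the chromatic
completion. The octahedral axiom gives fiber sequences
\begin{equation}
\label{eq:step}
T_1 (D_\alpha X) \map T_{\alpha+1} X \map T_\alpha X,
\end{equation}
and $T_\lambda X = \holim_{\alpha < \lambda} T_\alpha X$ when $\lambda$ is a
limit ordinal. By induction, every $T_\alpha X$ is harmonic.

The map $X \map T_\alpha X$ is an equivalence if and only if $D_\alpha X$ is
trivial. In that case, the same holds for all larger ordinals.

\subsection{Building from local spectra}
\label{subsctn:rank}

\begin{definition}
\label{defn:rank}
For each countable ordinal $\alpha$, let \mdfn{$\HH_\alpha$} be the class of
retracts of arbitrary products of $\alpha$-basic spectra. Here a spectrum is
\mdfn{$0$-basic} if it is $E(n)$-local for some $n$. For $\alpha > 0$, a
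spectrum $Y$ is \mdfn{$\alpha$-basic} if there is a fiber sequence
$Y' \map Y \map Y''$ such that $Y'$ and $Y''$ belong to $\HH_\beta$ for some
$\beta < \alpha$.
\end{definition}

Note that the factors of a product may use different values of $n$ or of
$\beta$. The classes $\HH_\alpha$ increase with $\alpha$, and they consist of
harmonic spectra.

\begin{lemma}
\label{lem:closure}
Let $\alpha$ be a countable ordinal.
\begin{enumerate}[(1)]
\item
The class $\HH_\alpha$ is closed under products, retracts, and the function
spectrum functor $F(E,-)$ for every spectrum $E$.
\item
If two terms of a fiber sequence belong to $\HH_\alpha$, then the third
belongs to $\HH_{\alpha+1}$.
\item
The homotopy limit of a sequential tower in $\HH_\alpha$ belongs to
$\HH_{\alpha+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closure under products and retracts is clear. The functor $F(E,-)$ preserves
$E(n)$-local spectra, products, retracts, and fiber sequences, so the rest of
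(1) follows by induction. In particular, $\HH_\alpha$ is closed under
suspension and desuspension. This gives (2) by rotating the fiber sequence.
For (3), the homotopy limit is the fiber of a self-map of the product.
\end{proof}

\begin{lemma}
\label{lem:T-rank}
For every spectrum $X$ and every countable $\alpha$, the spectrum
$T_\alpha X$ belongs to $\HH_{\alpha+1}$. Also, $T_1 X$ belongs to $\HH_1$.
\end{lemma}

\begin{proof}
The claim about $T_1$ is a case of Lemma \ref{lem:closure}(3). The first
claim is trivial for $\alpha = 0$, and it passes from $\alpha$ to $\alpha+1$
by Sequence (\ref{eq:step}). If $\lambda$ is a countable limit ordinal, then
$T_\lambda X$ is the homotopy limit along a cofinal sequence of smaller
ordinals. The terms of this sequence belong to $\HH_\lambda$, so Lemma
\ref{lem:closure}(3) applies again.
\end{proof}

\subsection{Ghosts}
\label{subsctn:ghost}

\begin{definition}
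\label{defn:ghost}
A map $f: A \map B$ is an \mdfn{$\alpha$-ghost} if $gf$ is null for every map
$g: B \map Y$ with $Y$ in $\HH_\alpha$.
\end{definition}

It is enough to check this when $Y$ is $\alpha$-basic. Also, composing an
$\alpha$-ghost with any map on either side gives an $\alpha$-ghost. Part (3)
of the next lemma is the familiar ghost lemma; see \cite{C} for its general
form.

\begin{lemma}
\label{lem:ghost}
Let $f: A \map B$ be a map of spectra.
\begin{enumerate}[(1)]
\item
If $L_n f$ is null for every $n$, then $f$ is a $0$-ghost.
\item
If $f$ is an $\alpha$-ghost, then so is $E \wedge f$ for every spectrum $E$.
\item
If $f$ and $f': B \map C$ are $\alpha$-ghosts, then $f'f$ is an
$(\alpha+1)$-ghost.
\item
If $\alpha > 0$ and $f$ is a $(\beta+1)$-ghost for every $\beta < \alpha$,
then $f$ is an $\alpha$-ghost.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a map from $B$ to an $E(n)$-local spectrum factors through $L_n B$.
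Part (2) follows from adjointness and Lemma \ref{lem:closure}(1).

For (3), take a fiber sequence $Y' \map Y \map Y''$ with $Y'$ and $Y''$ in
$\HH_\alpha$, and take a map $g: C \map Y$. The map $gf'$ becomes null in
$Y''$, so it lifts to a map $h: B \map Y'$. Now $hf$ is null, and therefore
$gf'f$ is null.

For (4), every $\alpha$-basic spectrum belongs to $\HH_{\beta+1}$ for some
$\beta < \alpha$.
\end{proof}

\begin{lemma}
\label{lem:delta}
For every countable $\alpha$, there is a countable ordinal
$\delta(\alpha) \geq 1$ such that
\[
D_{\beta + \delta(\alpha)} X \map D_\beta X
\]
is an $\alpha$-ghost for all $X$ and all $\beta$. If $\alpha$ is finite, then
so is $\delta(\alpha)$.
\end{lemma}

\begin{proof}
The map $D_{\beta+1} X \map D_\beta X$ factors through $C_n D_\beta X$ for
every $n$. By Lemma \ref{lem:ghost}(1), we may take $\delta(0) = 1$.

For $\alpha > 0$, let $\delta(\alpha)$ be the supremum of the ordinals
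$\delta(\gamma) + \delta(\gamma)$ for $\gamma < \alpha$. For each such
$\gamma$, the map in question factors through the composition
\[
D_{\beta + \delta(\gamma) + \delta(\gamma)} X \map
D_{\beta + \delta(\gamma)} X \map D_\beta X
\]
of two $\gamma$-ghosts. Now use parts (3) and (4) of Lemma \ref{lem:ghost}.
\end{proof}

We can now show that the long tower converges for any spectrum that can be
built from local spectra in countably many steps, no matter how it was built.

\begin{proposition}
\label{prop:rank-converge}
If $X$ belongs to $\HH_\alpha$ for a countable $\alpha$, then $D_\gamma X$ is
trivial for some countable $\gamma$. If $\alpha$ is finite, then
$D_\omega X$ is trivial.
\end{proposition}

\begin{proof}
Let $\beta$ be countable. The spectrum $D_\beta X$ is the fiber of
$X \map T_\beta X$. By Lemmas \ref{lem:closure} and \ref{lem:T-rank}, it
belongs to $\HH_\rho$, where $\rho = \max(\alpha, \beta+1) + 1$. Set
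$\beta' = \beta + \delta(\rho)$. The map $D_{\beta'} X \map D_\beta X$ is a
$\rho$-ghost whose target is in $\HH_\rho$, so it is null.

Define $\beta_0 = 0$ and $\beta_{i+1} = \beta_i'$, and let $\gamma$ be the
supremum of this increasing sequence. Then $D_\gamma X$ is the homotopy limit
of a sequential tower of null maps, so it is trivial. If $\alpha$ is finite,
then every $\beta_i$ is finite and $\gamma = \omega$.
\end{proof}

\begin{example}
The spectrum $W$ of Section \ref{sctn:example} is a product of finite
spectra, so it belongs to $\HH_1$. Thus $W \map T_\omega W$ is an
equivalence, even though $W \map T_1 W$ is not.
\end{example}

\section{Convergence for Spectra of Finite Type}
\label{sctn:converge}

Recall that a map is \dfn{phantom} if its composition with every map from a
finite spectrum is null. The next argument is similar to the proof that a
countable reduced abelian $p$-group has countable Ulm length.

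\begin{proposition}
\label{prop:phantom}
Let $X$ be a harmonic spectrum with countable homotopy groups. Then
$D_\alpha X \map X$ is phantom for some countable $\alpha$.
\end{proposition}

\begin{proof}
There are only countably many homotopy types of finite spectra, and $[F,X]$
is countable for each finite $F$. Choose a representative for each homotopy
type. Let $P_\alpha$ be the set of pairs $(F,f)$ such that $F$ is one of
these representatives and $f$ is an element of $[F,X]$ that lifts to
$D_\alpha X$. The sets $P_\alpha$ form a decreasing chain inside a countable
set. Therefore $P_\alpha = P_{\alpha+1}$ for some countable $\alpha$. We will
show that $f$ is null whenever $(F,f)$ is in this $P_\alpha$.

First we make the following observation. Given $(F,f)$ in $P_\alpha$ and any
$n$, there is a pair $(F',f')$ in $P_\alpha$ and a map $u: F \map F'$ such
that $f = f'u$ and $L_n u$ is null.

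To see this, lift $f$ to $D_{\alpha+1} X$, and let $g: F \map D_\alpha X$ be
the resulting map. It factors through $C_n D_\alpha X$, so it becomes null in
$L_n D_\alpha X$. Write $D_\alpha X$ as a filtered homotopy colimit of finite
spectra. Since $F$ is finite and $L_n$ preserves homotopy colimits, $g$
factors through a map $u: F \map F'$ into one of these finite spectra such
that $F \map L_n F'$ is null. Let $f'$ be the composition
$F' \map D_\alpha X \map X$. This proves the observation.

Now start with any pair $(F_0, f_0)$ in $P_\alpha$, and apply the observation
repeatedly. We obtain a sequence
\[
F_0 \xrightarrow{u_0} F_1 \xrightarrow{u_1} F_2 \map \cdots
\]
and maps $f_i: F_i \map X$ such that $f_i = f_{i+1} u_i$ and $L_i u_i$ is
null. Let $A$ be the telescope of the sequence. The map $K(n)_* u_i$ is zero
for $i \geq n$, so $A$ is dissonant. By the Milnor exact sequence, the maps
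$f_i$ extend to a map $A \map X$. This map is null because $X$ is harmonic.
Hence $f_0$ is null.
\end{proof}

The finite type hypothesis lets us remove the phantom map in one more step.

\begin{lemma}
\label{lem:phantom}
If $X$ has finite type, then every phantom map into $X$ factors through a
rational spectrum.
\end{lemma}

\begin{proof}
For any spectrum $Y$, the Brown--Comenetz dual $IY$ \cite{BC} satisfies
\[
[A, IY] = \Hom(\pi_0 (A \wedge Y), \Z/p^\infty).
\]
Every element of $\pi_0(A \wedge Y)$ comes from a finite spectrum mapping to
$A$, so every phantom map into $IY$ is null. Therefore a phantom map into $X$
lifts to the fiber $R$ of the canonical map $X \map IIX$.

Since $X$ has finite type, the canonical map induces the inclusion
$\pi_k X \map \pi_k X \otimes \Z_p$. Its cokernel is a rational vector space,
so $R$ is rational.
\end{proof}

\begin{theorem}
\label{thm:converge}
For a spectrum $X$ of finite type, the following are equivalent.
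\begin{enumerate}[(1)]
\item
$X$ is harmonic.
\item
$X$ belongs to $\HH_\alpha$ for some countable $\alpha$.
\item
$X \map T_\gamma X$ is an equivalence for some countable $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:rank-converge} shows that (2) implies (3). Since
$T_\gamma X$ is harmonic, (3) implies (1).

Suppose that $X$ is harmonic. By Proposition \ref{prop:phantom} and Lemma
\ref{lem:phantom}, there is a countable $\alpha$ such that
$D_\alpha X \map X$ factors through a rational spectrum. Rational spectra
belong to $\HH_0$, and $D_{\alpha+1} X \map D_\alpha X$ is a $0$-ghost.
Therefore $D_{\alpha+1} X \map X$ is null. This means that $X$ is a retract
of $T_{\alpha+1} X$, which belongs to $\HH_{\alpha+2}$ by Lemma
\ref{lem:T-rank}.
\end{proof}

\section{Spectra Built from Simplicial Complexes}
\label{sctn:complex}

Our next goal is to show that the countable ordinals in Theorem
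\ref{thm:converge} can be arbitrarily large. Let $\N$ be the set of positive
integers.

\subsection{One vertex}
\label{subsctn:vertex}

For each $v$ in $\N$, use Lemma \ref{lem:model} to fix a finite $v$-connected
spectrum $W_v$ and a map $w_v: W_v \map M$ such that $L_v w_v$ is an
equivalence. Let $M^\vee$ be the Spanier--Whitehead dual of $M$, and set
$U_v = W_v \wedge M^\vee$. Let $u_v: U_v \map S$ be adjoint to $w_v$. Define
\mdfn{$Z_v$} by the cofiber sequence
\[
U_v \xrightarrow{u_v} S \xrightarrow{\eta_v} Z_v \map \Sigma U_v.
\]
The cells of $M^\vee$ are in dimensions $-1$ and $0$, so $\Sigma U_v$ is a
finite $v$-connected spectrum. Thus $\eta_v$ is highly connected when $v$ is
large. On the other hand, it is invisible mod $p$ up to height $v$.

\begin{lemma}
\label{lem:vertex}
If $n \leq v$, then the map $\eta_v \wedge M: M \map Z_v \wedge M$ becomes
null after applying $L_n$.
\end{lemma}

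\begin{proof}
By duality, $w_v$ is the composition
\[
W_v \map W_v \wedge M^\vee \wedge M \xrightarrow{u_v \wedge M} M,
\]
where the first map is given by coevaluation. Hence
$(\eta_v \wedge M) \circ w_v$ is null. But $L_n w_v$ is an equivalence.
\end{proof}

\subsection{The construction}
\label{subsctn:polyhedral}

By a \dfn{complex}, we mean a set $\K$ of finite subsets of $\N$ that
contains the empty set and is closed under taking subsets. Its \dfn{vertices}
are the integers $v$ such that $\{v\}$ belongs to $\K$. If $\K$ and $\LL$
have no vertices in common, then their \dfn{join} $\K * \LL$ consists of the
unions $\sigma \cup \tau$ with $\sigma$ in $\K$ and $\tau$ in $\LL$.

For a finite subset $\sigma$ of $\N$, let
$Z^\sigma = \bigwedge_{v \in \sigma} Z_v$, with $Z^\emptyset = S$. Smashing
the maps $\eta_v$ together makes this a functor on the poset of finite
subsets of $\N$.

\begin{definition}
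\label{defn:XK}
For a complex $\K$, define
\[
Z(\K) = \hocolim_{\sigma \in \K} Z^\sigma
\qquad \text{and} \qquad
X_\K = Z(\K) \wedge M.
\]
The inclusion of the complex $\{\emptyset\}$ into $\K$ induces the
\dfn{unit} map $M \map X_\K$.
\end{definition}

This is a version for spectra of the polyhedral product construction
\cite{BBCG}.

\begin{lemma}
\label{lem:basic}
Let $\K$ be a complex.
\begin{enumerate}[(1)]
\item
If $\K$ and $\LL$ have no vertices in common, then
$Z(\K * \LL) \simeq Z(\K) \wedge Z(\LL)$, naturally with respect to
subcomplexes.
\item
Let $v$ be a vertex of $\K$. Let $\K'$ consist of the members of $\K$ that do
not contain $v$, and let $\LL$ consist of those $\sigma$ in $\K'$ such that
$\sigma \cup \{v\}$ is in $\K$. The cofiber of $Z(\K') \map Z(\K)$ is
$\Sigma U_v \wedge Z(\LL)$.
\item
If $\K'$ is obtained from $\K$ by deleting any set of vertices that are all
at least $n$, then the cofiber of $X_{\K'} \map X_\K$ is $n$-connected.
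\item
The spectrum $X_\K$ is connective and has finite homotopy groups. The unit
induces an isomorphism $\Z/p \cong \pi_0 X_\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a poset, $\K * \LL$ is the product of $\K$ and $\LL$. Part (1) follows
because the smash product preserves homotopy colimits in each variable.

For (2), the complex $\K$ is the union of $\K'$ and
$\{ \emptyset, \{v\} \} * \LL$, and their intersection is $\LL$. These
subposets are closed downward, so the nerve of $\K$ is the pushout of their
nerves. Thus $Z(\K)$ is the homotopy pushout of
\[
Z(\K') \leftarrow Z(\LL) \map Z_v \wedge Z(\LL),
\]
and the cofiber of the right-hand map is $\Sigma U_v \wedge Z(\LL)$.

Every spectrum $Z(\LL)$ is connective because it is a homotopy colimit of
connective spectra. So the cofiber in (2) is $v$-connected. To prove (3),
restore the deleted vertices one at a time and take the sequential homotopy
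colimit.

If $\K$ has finitely many vertices, then $X_\K$ is finite and rationally
trivial. By (3), each homotopy group of a general $X_\K$ agrees with that of
such a spectrum. The claim about $\pi_0$ is the case $n = 1$ of (3).
\end{proof}

\subsection{Infinite simplices}
\label{subsctn:simplex}

An \dfn{infinite simplex} of $\K$ is an infinite subset of $\N$ all of whose
finite subsets belong to $\K$. For a vertex $v$ of $\K$, let \mdfn{$\K_v$} be
the complex of all subsets $\sigma$ of $\{v+1, v+2, \ldots\}$ such that
$\sigma \cup \{v\}$ belongs to $\K$.

\begin{lemma}
\label{lem:link}
If $X_{\K_v}$ is harmonic for every vertex $v$ of $\K$, then $X_\K$ is
harmonic.
\end{lemma}

\begin{proof}
Let $\K^{\geq n}$ be obtained from $\K$ by deleting the vertices less than
$n$. Let $Q_n$ be the cofiber of $X_{\K^{\geq n}} \map X_\K$, so that $Q_1$
is trivial. By Lemma \ref{lem:basic}(2), the cofiber of
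$X_{\K^{\geq n+1}} \map X_{\K^{\geq n}}$ is $\Sigma U_n \wedge X_{\K_n}$ if
$n$ is a vertex, and it is trivial otherwise. In both cases it is harmonic,
since $U_n$ is finite. By induction, every $Q_n$ is harmonic.

By Lemma \ref{lem:basic}(3), the cofiber of the unit
$M \map X_{\K^{\geq n}}$ is $n$-connected. Therefore
$M \map \holim_n X_{\K^{\geq n}}$ is an equivalence, and we have a fiber
sequence
\[
M \map X_\K \map \holim_n Q_n.
\]
The outer terms are harmonic, so $X_\K$ is harmonic.
\end{proof}

\begin{theorem}
\label{thm:simplex}
The spectrum $X_\K$ is harmonic if and only if $\K$ has no infinite simplex.
\end{theorem}

\begin{proof}
Suppose that $X_\K$ is not harmonic. By Lemma \ref{lem:link}, there is a
vertex $v_1$ of $\K$ such that the spectrum associated to $\K_{v_1}$ is not
harmonic. Applying the lemma to $\K_{v_1}$, we find a vertex $v_2 > v_1$ of
$\K_{v_1}$ such that the spectrum associated to $(\K_{v_1})_{v_2}$ is not
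harmonic. Continuing in this way gives $v_1 < v_2 < \cdots$ such that every
set $\{v_1, \ldots, v_k\}$ belongs to $\K$. This is an infinite simplex.

Conversely, let $\{v_1 < v_2 < \cdots\}$ be an infinite simplex, and let
$\LL$ be the complex of its finite subsets. Then $X_\LL$ is the telescope of
\[
M \map Z_{v_1} \wedge M \map Z_{v_1} \wedge Z_{v_2} \wedge M \map \cdots.
\]
The $k$th map is the smash product of $\eta_{v_k} \wedge M$ with another
spectrum. By Lemma \ref{lem:vertex} and the K\"unneth formula, it is zero on
$K(n)_*$ whenever $v_k \geq n$. Hence $X_\LL$ is dissonant. The map
$X_\LL \map X_\K$ is non-zero on $\pi_0$ by Lemma \ref{lem:basic}(4), so
$X_\K$ is not harmonic.
\end{proof}

\section{Long Towers}
\label{sctn:long}

Joins of complexes correspond to compositions of ghosts, and unions of
complexes correspond to suprema of ordinals. The resulting recursion is like
the one that defines the Schreier families \cite{AA}.

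\begin{proposition}
\label{prop:long}
Let $\alpha$ be a countable ordinal, and let $A$ be an infinite subset of
$\N$. There is a complex $\K$ with vertices in $A$ such that $\K$ has no
infinite simplex and the unit $M \map X_\K$ is an $\alpha$-ghost.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, for all $A$ at once.

For $\alpha = 0$, let $\K$ consist of the empty set and the one-element
subsets of $A$. Given $n$, choose $v \geq n$ in $A$. The unit factors through
$\eta_v \wedge M$, so it becomes null after applying $L_n$ by Lemma
\ref{lem:vertex}. Thus it is a $0$-ghost by Lemma \ref{lem:ghost}(1).

Now let $\alpha > 0$. Since $\alpha$ is countable, we can choose infinite
subsets $A_\beta$ and $B_\beta$ of $A$ for all $\beta < \alpha$ such that all
of these subsets are pairwise disjoint. By induction, there are complexes
$\K(\beta)$ and $\LL(\beta)$, with vertices in $A_\beta$ and $B_\beta$
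respectively, that have no infinite simplices and whose units are
$\beta$-ghosts. Let
\[
\K = \bigcup_{\beta < \alpha} \K(\beta) * \LL(\beta).
\]

Any two elements of an infinite simplex of $\K$ span an edge, so the simplex
would lie in a single set $A_\beta \cup B_\beta$. It would then meet
$A_\beta$ or $B_\beta$ in an infinite simplex of $\K(\beta)$ or of
$\LL(\beta)$. So $\K$ has no infinite simplex.

For each $\beta < \alpha$, Lemma \ref{lem:basic}(1) factors the unit of
$X_\K$ as
\[
M \map Z(\K(\beta)) \wedge M \map
Z(\K(\beta)) \wedge Z(\LL(\beta)) \wedge M \map X_\K.
\]
The first map is the unit for $\K(\beta)$. The second is the smash product of
$Z(\K(\beta))$ with the unit for $\LL(\beta)$. Both are $\beta$-ghosts, the
second by Lemma \ref{lem:ghost}(2). By Lemma \ref{lem:ghost}(3), the unit of
$X_\K$ is a $(\beta+1)$-ghost. Since this holds for every $\beta < \alpha$,
Lemma \ref{lem:ghost}(4) finishes the proof.
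\end{proof}

\begin{theorem}
\label{thm:long}
For every countable ordinal $\alpha$, there is a connective harmonic spectrum
$X$ with finite homotopy groups such that $\pi_0 X = \Z/p$ and
\[
\pi_0 X \map \pi_0 T_\alpha X
\]
is zero. In particular, there is such an $X$ whose bottom class vanishes in
$\holim_n L_n X$.
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:long} to choose a complex $\K$ that has no infinite
simplex and whose unit is an $(\alpha+1)$-ghost. Let $X = X_\K$. It is
harmonic by Theorem \ref{thm:simplex}. By Lemma \ref{lem:basic}(4), it is
connective with finite homotopy groups, and the unit is an isomorphism on
$\pi_0$. The spectrum $T_\alpha X$ belongs to $\HH_{\alpha+1}$ by Lemma
\ref{lem:T-rank}, so the composition $M \map X \map T_\alpha X$ is null.
\end{proof}

The finite type hypothesis in Theorem \ref{thm:converge} cannot be replaced
by connectivity.

\begin{corollary}
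\label{cor:product}
There is a connective harmonic spectrum $Y$ such that
$\pi_0 Y \map \pi_0 T_\alpha Y$ is not injective for any countable $\alpha$.
\end{corollary}

\begin{proof}
Let $Y$ be the product over all countable $\alpha$ of the spectra in Theorem
\ref{thm:long}. Each factor is a retract of $Y$, so the claim follows from
naturality.
\end{proof}

\begin{remark}
\label{rem:other}
There are other ways to iterate chromatic completion. For example, one can
compose the functor $T_1$ with itself or totalize the resulting cosimplicial
spectrum. The proof of Theorem \ref{thm:long} uses only that the functor
$T_\alpha$ takes values in a single class $\HH_\beta$ with $\beta$ countable.
By Lemma \ref{lem:closure}, functors with this property are closed under
countable products, fibers, sequential homotopy limits, and totalizations.
They are also closed under precomposition with any functor. So no functor
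built from the $L_n$ by these operations can agree with harmonic localization
on all connective spectra of finite type.
\end{remark}

\begin{remark}
We do not know whether any ordinal bounds the length of the long tower for
all harmonic spectra. Our construction stops at $\omega_1$ because Lemma
\ref{lem:link} needs the connectivities attached to the vertices to tend to
infinity.
\end{remark}

\section{Being harmonic is not a Borel condition}
\label{sctn:Borel}

Let $\mathcal{S}$ be the set of homotopy types of connective spectra with
finite homotopy groups, and write $P_k X$ for the $k$th Postnikov section of
$X$. A subset of $\mathcal{S}$ is \dfn{Borel} if it belongs to the
$\sigma$-algebra generated by the sets $\{ X : P_k X \simeq P \}$, where $k$
and $P$ are arbitrary. In other words, the Borel sets are the ones described
by countable combinations of conditions on Postnikov sections.

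Recall that a \dfn{tree} is a set of finite sequences of natural numbers that
is closed under taking initial segments. The trees form a closed subspace of
the Cantor space of all sets of finite sequences. The set of trees that have
an infinite branch is complete analytic, and therefore it is not Borel
\cite[Thm.~27.1]{K}.

\begin{theorem}
\label{thm:Borel}
The harmonic spectra do not form a Borel subset of $\mathcal{S}$.
\end{theorem}

\begin{proof}
Fix a bijection between $\N$ and the set of finite sequences. For a tree $T$,
let $\K_T$ be the complex of finite subsets of $T$ that are totally ordered
by extension. This complex has an infinite simplex if and only if $T$ has an
infinite branch. By Lemma \ref{lem:basic}(4), the rule $T \mapsto X_{\K_T}$
is a function from the space of trees to $\mathcal{S}$.

By Lemma \ref{lem:basic}(3), the Postnikov section $P_k X_{\K_T}$ depends
only on the intersection of $T$ with $\{1, \ldots, k\}$. So the preimage of
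each generating set is both open and closed, and the preimage of each Borel
set is Borel. By Theorem \ref{thm:simplex}, the preimage of the set of
harmonic spectra is the set of trees with no infinite branch, which is not
Borel.
\end{proof}

\section{The Telescopic Tower}
\label{sctn:telescopic}

Let $L_n^f$ be the localization away from the finite $E(n)$-acyclic spectra
\cite{M}. These functors also form a tower, and it maps to the tower of the
functors $L_n$. Define $D^f_\alpha$, $T^f_\alpha$, and $\HH^f_\alpha$ by
replacing $L_n$ with $L_n^f$ in Section \ref{sctn:tower}. The numbered lemmas
of that section and Proposition \ref{prop:rank-converge} use only that we
have a tower of Bousfield localizations, so they remain true.

The cofiber of $w_v$ is a finite $E(v)$-acyclic spectrum. Therefore Lemma
\ref{lem:vertex} holds for $L_n^f$, and so does Proposition \ref{prop:long}.
It follows that the spectra in Theorem \ref{thm:long} have the stronger
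property that $\pi_0 X \map \pi_0 T^f_\alpha X$ is zero.

For finite spectra, the situation is much better. It is an open problem
whether $S \map T_1^f S$ is an equivalence; see \cite{KT} for a recent
discussion. The following weaker statement is a formal consequence of our
results.

\begin{corollary}
\label{cor:telescopic}
If $F$ is a finite spectrum, then $F \map T^f_\omega F$ is an equivalence.
\end{corollary}

\begin{proof}
The map $D^f_1 F \map F$ factors through $D_1 F$, which is trivial by
chromatic convergence. So $F$ is a retract of $T_1^f F$, and it belongs to
$\HH_1^f$. Now apply the telescopic version of Proposition
\ref{prop:rank-converge}.
\end{proof}

\end{document}
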